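# Finite-time attitude synchronization: an exact criterion, and relative measurements on every rooted digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang, Adaldo, Thunberg, Hu and Johansson gave sufficient conditions for a signum protocol to synchronize rigid bodies in finite time, using absolute attitudes on an undirected graph. We prove their conjecture that these conditions are necessary, and extend sufficiency to all initial attitudes. We then give a bounded protocol for identical agents that measure only relative attitudes. With a constant parameter $\beta\ge3n$, it synchronizes almost all initial attitudes in finite time on every connected undirected graph with $n$ nodes. With one universal time-varying parameter, it does so on every digraph that has a spanning tree, whatever its size. Neither the spanning tree nor the exceptional null set can be dispensed with.

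## I. Introduction

Spacecraft formations and camera networks need to agree on an attitude, and their members can often measure only how they are turned relative to their neighbors. The topology of $SO(3)$ makes this difficult, because a ring of agents can be trapped along a noncontractible loop [4].

For asymptotic convergence with relative measurements, directed graphs are covered when the initial attitudes lie in a convex ball [3]. Almost global and hybrid global designs are available on undirected trees [6]. On general undirected graphs, Tron, Afsari and Vidal [5] destabilize all undesired equilibria by a graph-dependent reshaping of the potential. Other ways around the obstruction use communicated auxiliary variables [7] or, on the circle, random choices [8].

Finite-time convergence is known in convex balls, for switching digraphs [9] and for signum protocols on trees [10]. Almost global finite-time laws using relative rotation matrices are reported in [11]. We have seen only the abstract of that paper, which does not specify the graphs; its closest counterpart here is Theorem 8. Our starting point is [1, Theorem 4], which gives almost global finite-time convergence on connected undirected graphs. It uses absolute attitudes and, for $n>2$, exactly one Lipschitz agent. That paper leaves open the necessity of its conditions, known for single integrators [2], and the use of relative measurements.

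This paper addresses both questions.

- Theorem 3 proves the conjecture of [1, Remark 2] and allows arbitrary initial attitudes.
- Theorem 8 gives almost global finite-time synchronization on all connected undirected graphs. The law is explicit, continuous and time-invariant, and uses only relative attitudes and an upper bound on $n$.
- Theorem 11 gives a single time-varying law that achieves this on a digraph if and only if the digraph has a spanning tree. It needs no communication, distinguished agent or knowledge of the network. We know of no earlier deterministic law of this kind, even for asymptotic convergence.

The main difficulty is that a flow converging in finite time is not invertible. It could send an open set onto the stable set of a saddle, so instability of the undesired equilibria is not enough. Lemma 6 rules this out.

Section II collects background and Section III states the problem. Section IV contains the results and proofs, and Section V says what remains open.

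**Notation.** $\|\cdot\|$ is the Euclidean norm and $|\cdot|$ is the Frobenius norm. For a tuple of matrices, $\|X\|_\infty=\max_i|X_i|$. We write $M=SO(3)^n$, and "null" and "almost all" refer to Haar measure. Positive constants $c,C$ may change from line to line.

## II. Preliminaries

Let $\hat u$ be the matrix of $v\mapsto u\times v$. If $Q=\exp(\theta\hat u)$ with $\|u\|=1$ and $\theta\in[0,\pi]$, then
$$|Q-I|=\sqrt8\sin(\theta/2),\qquad \tfrac12(Q-Q^\top)=\sin\theta\,\hat u .$$
The angle $\theta$ is the distance from $I$ in the bi-invariant metric. On functions of $\theta$, the Laplace–Beltrami operator is $\partial_\theta^2+\cot(\theta/2)\partial_\theta$.

A *network* on $\mathcal I=\{1,\dots,n\}$ is a family of weights $a_{ij}\ge0$, $i\ne j$. Its graph $\mathcal G$ has an edge from $i$ to $j$ when $a_{ij}>0$. In that case $i$ *observes* $j$, and we write $j\in N_i$. Its Laplacian is given by $(Lz)_i=\sum_ja_{ij}(z_i-z_j)$.

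A *root* is a node reachable from every node. The graph is *rooted* if it has a root, that is, if the information flow has a directed spanning tree. Then $0$ is a simple eigenvalue of $L$ and the other eigenvalues have positive real part. A set of agents is rooted if its induced graph is.

An absolutely continuous function has zero derivative almost everywhere on its zero set. Hence the derivative of a finite maximum of such functions equals, almost everywhere, that of each function attaining the maximum. Differential inequalities are understood almost everywhere.

We also use the following standard consequence of the Kurdyka–Łojasiewicz inequality [12]. Here $\mathbb R_{\rm an,exp}$ is the o-minimal structure generated by the restricted analytic functions and the exponential [13].

**Lemma 1.** *If $E:M\to\mathbb R$ is $C^1$ and definable in $\mathbb R_{\rm an,exp}$, then for any smooth metric every solution of $\dot R=-\operatorname{grad}E$ converges to a critical point.*

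## III. Problem formulation

There are $n\ge2$ agents with kinematics $\dot R_i=R_i\hat\omega_i$ and inputs $\omega_i\in\mathbb R^3$. A solution *synchronizes in finite time* if there are $T<\infty$ and $R_*\in SO(3)$ with
$$R_i(t)=R_*\qquad\text{for all }i\text{ and all }t\ge T.$$
As in [2], the common value is required to be constant.

With *absolute measurements*, agents use axis-angle vectors $x_i$, where $R_i=\exp\hat x_i$. For $\|x_i\|<2\pi$ these satisfy $\dot x_i=L_{x_i}\omega_i$, with
$$L_x=\chi(\|x\|)I+\big(1-\chi(\|x\|)\big)\frac{xx^\top}{\|x\|^2}+\frac{\hat x}2,\qquad \chi(\theta)=\frac\theta2\cot\frac\theta2 .$$
The matrix $L_x$ is smooth and invertible there, and $\chi$ decreases from $1$ to $0$ on $[0,\pi]$. Moreover,
$$x^\top L_x=x^\top,\qquad v^\top L_xv\ge\chi(\|x\|)\|v\|^2. \tag{1}$$

With *relative measurements*, all agents apply the same function of time and of the unordered list $(R_i^\top R_j)_{j\in N_i}$.

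## IV. Main result

### A. Control law with absolute measurements

In this subsection $\mathcal G$ is undirected and connected, with unit weights. The protocol of [1] is
$$\omega_i=f_i(y_i),\qquad y_i=\sum_{j\in N_i}(x_j-x_i). \tag{2}$$

**Assumption 1** ([1]). For $i$ in a set $\mathcal I_c$, the map $f_i$ is locally Lipschitz, $f_i(0)=0$, and $f_i(y)$ is a positive multiple of $y$ for $y\ne0$. For the other agents, $f_i(y)=y/\|y\|$ and $f_i(0)=0$.

Filippov solutions, taken in axis-angle coordinates, satisfy $\dot x_i=L_{x_i}u_i$. Here $u_i=f_i(y_i)$ unless $i\notin\mathcal I_c$ and $y_i=0$. If $n=2$ and $\mathcal I_c=\emptyset$, then also $u_1=-u_2$.

Put $\hat L=L\otimes I_3$, $V(x)=(x^\top\hat Lx)^{1/2}$, $\mathcal C=\{V=0\}$ and $\kappa=\sqrt{\operatorname{diam}\mathcal G}$. Suppose $z$ vanishes outside a proper subset $J$ of $\mathcal I$. Cauchy–Schwarz along a path gives $\|z_i\|\le\kappa V(z)$, and therefore
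$$V(z)\le\kappa\sum_{i\in J}\|(\hat Lz)_i\|. \tag{3}$$

The first lemma adapts the invariance argument of [1] to the closed ball.

**Lemma 2.** *Let $\mathcal I_c\neq\emptyset$ or $n=2$, and let all $\|x_i(0)\|\le\pi$. Then $\rho=\max_i\|x_i\|$ and $V$ are nonincreasing, and a solution is constant once it reaches $\mathcal C$. If $x(0)\notin\mathcal C$, then $\rho(t)<\pi$ for $t>0$.*

*Proof.* If $x\notin\mathcal C$, some agent $i$ of maximal norm has a neighbor with a different state. Then
$$x_i^\top y_i\le-\tfrac12\sum_{j\in N_i}\|x_j-x_i\|^2<0,$$
so $\frac d{dt}\rho^2=2x_i^\top u_i<0$.

At almost all times with $x\in\mathcal C$, the $\dot x_i$ coincide, and hence so do the $u_i$. They vanish, because $u_k=0$ for $k\in\mathcal I_c$, or else $u_1=-u_2$. Finally, (1) gives $\frac12\frac d{dt}V^2=-\sum_iy_i^\top L_{x_i}u_i\le0$. ∎

**Theorem 3.** *Under Assumption 1, all Filippov solutions of (2) with $\max_i\|x_i(0)\|\le\pi$ synchronize in finite time if and only if*
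$$|\mathcal I_c|=1,\qquad\text{or}\qquad n=2\text{ and }\mathcal I_c=\emptyset .$$
*In these cases $T\le\kappa V(x(0))/\chi(\rho(0))$ when $\rho(0)<\pi$. If $|\mathcal I_c|\ge2$, there is a nonempty open set of initial conditions from which no solution ever reaches $\mathcal C$.*

*Proof. Sufficiency.* By Lemma 2 we may assume $\rho(0)<\pi$. Choose $k$ with $\mathcal I_c\subset\{k\}$ and apply (3) to $z_i=x_i-x_k$. This gives
$$V\dot V\le-\chi(\rho(0))\sum_{i\ne k}\|y_i\|\le-\chi(\rho(0))V/\kappa,$$
which proves convergence and the bound on $T$.

*The case $\mathcal I_c=\emptyset$, $n\ge3$.* Fix $x\in\mathcal C$, a unit vector $v$ and an index $k$. The vectors $y_i=v$ for $i\ne k$ and $y_k=-(n-1)v$ sum to zero, so $y=-\hat Lz$ for some $z$. For small $\varepsilon>0$, the input is continuous at $x+\varepsilon z$ with value $(v,\dots,-v,\dots,v)$. This value therefore belongs to the Filippov set of inputs at $x$.

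Averaging over $k$ gives $\frac{n-2}n(v,\dots,v)$. By convexity, every curve $x_1=\dots=x_n=\xi(t)$ with $\|L_\xi^{-1}\dot\xi\|\le(n-2)/n$ is a solution. A slow nonconstant periodic $\xi$ never comes to rest.

*The case $|\mathcal I_c|\ge2$.* Let $\tilde x$ agree with $x$ on $\mathcal I_c$ and satisfy $(\hat L\tilde x)_i=0$ elsewhere. This harmonic extension corresponds to the Schur complement of $L$, a tool also used in [2]. Put $z=x-\tilde x$, $a=V(\tilde x)$ and $b=V(z)$. Since $z^\top\hat L\tilde x=0$, we have $V(x)^2=a^2+b^2$.

Fix $\rho_0\in(0,\pi)$ and let $\rho(0)<\rho_0$. For $i\in\mathcal I_c$ we have $\|\dot x_i\|\le CV(x)$. For $i\notin\mathcal I_c$ we have $(\hat Lz)_i=-y_i$. Hence
$$b\dot b=z^\top\hat L\dot x\le-\chi(\rho_0)\sum_{i\notin\mathcal I_c}\|y_i\|+Cb\,V(x).$$
Together with (3), this gives a constant $K>0$ such that
$$|\dot a|\le KV(x),\qquad \dot b\le-\chi(\rho_0)/\kappa+KV(x)\quad\text{when }b>0 .$$

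Consider the open set
$$\rho<\rho_0,\qquad b<a,\qquad 2KV(x)<\chi(\rho_0)/\kappa .$$
It contains small nonconstant harmonic configurations, which exist because $|\mathcal I_c|\ge2$. Along a solution starting there, $V$ is nonincreasing, so $\dot b\le\dot a$ whenever $b>a$. Thus $b\le a$ for all time. It follows that $\dot a\ge-\sqrt2Ka$, and
$$V(x(t))\ge a(0)e^{-\sqrt2Kt}>0.\qquad∎$$

**Remark 1.** For $\mathcal I_c=\emptyset$ and $n\geq 3$, the sufficiency argument still applies up to the first time of agreement. The conjecture of [1] must therefore be read as a statement about static consensus.

### B. Control law with relative measurements

A symmetry argument in the manner of Angluin [14] shows that some initial conditions must be excluded.

**Example 1.** On an undirected cycle let $R_i(0)=Q^i$, where $Q$ has angle $2\pi/n$. For any law with relative measurements, the map $(R_i)\mapsto(Q^{-1}R_{i+1})$ preserves solutions and fixes this state. If solutions are unique, then $R_{i+1}(t)=QR_i(t)$ forever.

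For $\beta\ge1$ define
$$\ell(r)=\big(1-\tfrac14\ln r\big)^2,\qquad k(r)=\ell(r)e^{-\beta r},$$
$$\hat\psi(Q)=\tfrac12k(|Q-I|)(Q-Q^\top),\qquad\psi(I)=0.$$
Our protocol is
$$\omega_i=\frac1{|N_i|}\sum_{j\in N_i}\psi(R_i^\top R_j), \tag{4}$$
with $\omega_i=0$ if $N_i=\emptyset$. The exponential factor follows the reshaping idea of [5]. The squared logarithm is singular enough to give finite-time convergence, yet mild enough to give uniqueness on digraphs.

On $(0,3]$, the function $\ell$ is decreasing and at least $1/2$, the function $r\ell(r)$ is increasing, and $r\ell'=-\frac12\sqrt\ell$. In particular $rk(r)\le1$, so (4) is continuous and $\|\omega_i\|\le1$.

For use in inductions we allow arbitrary networks, with $\omega_i=\sum_ja_{ij}\psi(R_i^\top R_j)$. Put $D_{ij}=R_j-R_i$ and $r_{ij}=|D_{ij}|$. The closed loop is $\dot R=F(R)$, where
$$F_i=\sum_ja_{ij}k(r_{ij})\big(D_{ij}+\tfrac12R_iD_{ij}^\top D_{ij}\big)=\sum_ja_{ij}\big(\sigma(D_{ij})+h(R_i,D_{ij})\big) \tag{5}$$
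and $\sigma(D)=\ell(|D|)D$. The remainder $h$ is $C^1$ on pairs of matrices, because its derivative is $O(|D|\ell(|D|))$ near $D=0$.

The monotonicity of $\ell$ and $r\ell$ gives $r'|\ell(r)-\ell(r')|\le\ell(r)|r-r'|$. Hence, for $|D|,|D'|\le3$ and $D\neq0$,
$$|\sigma(D)-\sigma(D')|\le2\ell(|D|)\,|D-D'|. \tag{6}$$

**Lemma 4.** *For each network and each $\beta$ there is $\lambda>0$ such that, if $\dot R=F(R)$ and $\dot{\tilde R}=F(\tilde R)+e$ on $M$, then*
$$\|R(t)-\tilde R(t)\|_\infty\le e^{\lambda t}\Big(\|R(0)-\tilde R(0)\|_\infty+\int_0^t\|e\|_\infty\Big).$$

*Proof.* Let $\Delta=R-\tilde R$, let $i$ maximize $|\Delta_i|$, and put $\delta=\Delta_j-\Delta_i$. Then $\langle\Delta_i,\delta\rangle\le-\frac12|\delta|^2$. At each nonzero point of the segment from $\tilde D_{ij}$ to $D_{ij}$,
$$\langle\Delta_i,d\sigma\,\delta\rangle\le-\tfrac12\ell|\delta|^2+\tfrac12\sqrt\ell\,|\Delta_i||\delta|\le\tfrac18|\Delta_i|^2 .$$
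Integrate along the segment, use that $h$ is Lipschitz on bounded sets, and apply Grönwall's inequality. ∎

Since $F$ is continuous and $M$ is compact, solutions exist for all $t\ge0$ and are $C^1$. By Lemma 4 they define a continuous semiflow $\Phi_t$. Consensus states are equilibria.

For $A\subset\mathcal I$, let $d_A=\max_{i,j\in A}r_{ij}$. For $i\in A$, let $e_i^A$ be the sum of the terms of $F_i$ with $j\notin A$, and put $e_A=\max_{i\in A}|e_i^A|$.

**Lemma 5.** *Let $A$ be rooted, and let $p$ be a probability left null vector of its induced Laplacian. There are constants $\varepsilon_0,c,C$ and a seminorm $W$ equivalent to $d=d_A$, all independent of $\beta$, such that whenever $\beta d\le\varepsilon_0$,*
$$\dot W\le-c\,d\,\ell(d)+Ce_A, \tag{7}$$
$$\Big|\sum_{i\in A}p_i(\dot R_i-e_i^A)\Big|\le C\big(\beta d+\ell(d)^{-1/2}\big)\,d\,\ell(d). \tag{8}$$
*In particular, a rooted network synchronizes in finite time if $\beta d_{\mathcal I}(0)$ is below a threshold independent of $\beta$.*

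*Proof.* For $r=de^{-s}$ with $s\ge0$,
$$r(\ell(r)-\ell(d))=de^{-s}\big(\tfrac s2\sqrt{\ell(d)}+\tfrac{s^2}{16}\big)\le Cd\sqrt{\ell(d)} .$$
So (5) gives, for $i\in A$,
$$\dot R_i=\ell(d)\Big[\sum_{j\in A}a_{ij}D_{ij}+O\big((\beta d+\ell(d)^{-1/2})d\big)\Big]+e_i^A .$$
Multiplying by $p_i$ and summing gives (8).

Modulo consensus, the negative Laplacian of $A$ is Hurwitz. The square root $W$ of a quadratic Lyapunov function for it satisfies (7) when $\varepsilon_0$ is small. For $A=\mathcal I$ we obtain $\dot W\le-cW\ell(W)$. Since $\int_0 dw/(w\ell(w))$ converges at zero, $W$ vanishes in finite time. ∎

For a partition $P$ of $\mathcal I$, let $\Sigma_P\cong SO(3)^P$ be the set of states that are constant on each block. Write $a_{iB}=\sum_{j\in B}a_{ij}$. Call $P$ *equitable* if, for any distinct blocks $A$ and $B$, the number $a_{iB}$ is the same for all $i\in A$ (compare the balanced relations of [15]). Then $\Sigma_P$ is forward invariant and carries the dynamics of the *quotient network* with these weights. Quotients of rooted networks are rooted.

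Call a Borel set $Z\subset M$ *negligible* if $Z\cap\Sigma_P$ is null in $\Sigma_P$ for every equitable $P$. This notion does not depend on $\beta$. The partition into singletons is equitable, so negligible sets are null.

**Lemma 6.** *For every network, every $\beta\ge1$ and every $T\geq 0$, if $Z$ is negligible then so is $\Phi_T^{-1}(Z)$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. An equitable partition of a quotient lifts to an equitable partition of $\mathcal I$. By induction, therefore,
$$\Sigma_P\cap\Phi_t^{-1}(Z)\text{ is null in }\Sigma_P\quad\text{for }t\ge0\text{ and equitable }P\text{ with }|P|<n. \tag{9}$$
It remains to show that $\Phi_T^{-1}(Z)$ is null in $M$.

Let $\tau$ be the first time at which two agents coincide. The set $\{\tau=0\}$ is null, and $\Phi_t$ is a diffeomorphism from the open set $\{\tau>t\}$ onto its image. We may thus restrict attention to solutions with $0<\tau\le T$ and $R(T)\in Z$.

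*Step 1: the first collision.* Call an edge *singular* if $\ell(r_{ij}(t))$ is not integrable on any neighborhood of $\tau$, where $\ell(0)=\infty$. Let $P$ be the partition into components of the singular edges, ignoring directions. The ends of a singular edge have equal positions and velocities at $\tau$, since otherwise $r_{ij}\ge c|t-\tau|$. So $R(\tau)\in\Sigma_P$ and $\dot R(\tau)$ is tangent to $\Sigma_P$. We claim that one of the following holds.

- (a) Two distinct blocks have the same attitude at $\tau$.
- (b) $P$ is equitable and $|P|<n$.
- (c) At $\tau$, the solution is tangent to one of finitely many smooth hypersurfaces of $\Sigma_P$ that do not depend on the solution.

Suppose (a) and (b) fail. Then $|P|<n$, so $P$ is not equitable. Hence some singular edge $(i,j)$ in a block $A$ has $a_{iB}\ne a_{jB}$ for some $B\ne A$. On the part of $\Sigma_P$ where the blocks have distinct attitudes, consider the smooth map
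$$H(S)=\sum_{B\ne A}(a_{iB}-a_{jB})\,\psi(S_A^\top S_B).$$
We have $\psi(\exp\theta\hat u)=k\sin\theta\,u$. Varying $u$ when $0<\theta<\pi$, and $\theta$ when $\theta=\pi$, shows that $d\psi\ne0$ away from $I$. Thus $dH$ vanishes nowhere.

Put $s=t-\tau$. Distances inside blocks are $O(|s|)$, so $\dot R(t)-\dot R(\tau)=O(|s|\ell(|s|))$. These distances are therefore $O(s^2\ell(|s|))$, and the coupling terms inside blocks are $o(s)$. Consequently
$$\omega_i-\omega_j=H(R(\tau))+s\,dH\,\dot R(\tau)+o(s).$$
The first term is zero because the velocities agree. If $dH\,\dot R(\tau)\ne0$, integration gives $r_{ij}\ge cs^2$, which contradicts singularity. So the solution is tangent to $\{H^\alpha=0,\ dH^\alpha\ne0\}$ for some component $H^\alpha$. This is (c).

*Step 2: rigid motions of the blocks are not collapsed.* Fix $P$ and times $t_0<t_1\le t_0+1$. Let $\mathcal Y$ be the set of $Y\in M$ whose solution, started from $R(t_0)=Y$, satisfies
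$$\int_{t_0}^{t_1}\sum\ell(r_{ij})\,dt\le\eta,$$
where the sum runs over edges between different blocks. By Fatou's lemma, $\mathcal Y$ is closed.

The group $SO(3)^P$ acts freely on $M$ by $(gR)_i=g_AR_i$ for $i\in A$. The number $|g|:=\|gR-R\|_\infty$ does not depend on $R$. The terms of $F$ inside blocks are equivariant, so (6) gives
$$\|gF(R)-F(gR)\|_\infty\le C|g|\sum\ell(r_{ij}).$$
Apply Lemma 4 with $\tilde R=gR$. For $\eta$ small, depending only on the network and $\beta$, we get $\|\Phi_{t-t_0}(gY)-gR(t)\|_\infty\le|g|/2$. Hence
$$\|\Phi_{t-t_0}(gY)-\Phi_{t-t_0}(Y)\|_\infty\ge\tfrac12\|gY-Y\|_\infty\qquad(Y\in\mathcal Y,\ t_0\le t\le t_1).$$
Each orbit is an isometric copy of $SO(3)^P$, of dimension $\nu=3|P|$. We conclude:

(∗) Within an orbit, the points of $\mathcal Y$ whose solutions lie in a given ball of radius $\delta$ at a given time in $[t_0,t_1]$ have measure at most $C\delta^\nu$.

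*Step 3: covering.* We show that each alternative, occurring at a time in $[t_0,t_1]\subset[0,T]$, selects a null subset of $\mathcal Y$ in each orbit.

In case (b), $R(t_1)$ lies in $\Sigma_P\cap\Phi_{T-t_1}^{-1}(Z)$. By (9) this set can be covered by balls with $\sum\delta^\nu$ arbitrarily small, and (∗) applies.

For the other cases, take a time grid of mesh $\varepsilon$. In case (a), at the grid time nearest to $\tau$ the solution is within $C\varepsilon$ of a compact manifold of dimension $\nu-3$. That neighborhood is covered by $C\varepsilon^{3-\nu}$ balls of radius $C\varepsilon$. Summing (∗) over balls and grid times gives $O(\varepsilon^2)$.

In case (c), split the hypersurface into countably many compact pieces and fix one. By tangency and uniform continuity of $F$, at the nearest grid time the solution is within $\delta=o(\varepsilon)$ of a slightly larger compact piece, uniformly over solutions. Now $C\delta^{1-\nu}$ balls of radius $C\delta$ suffice, and the total measure is $O(\delta/\varepsilon)$. Both bounds tend to zero with $\varepsilon$.

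These subsets of $\mathcal Y$ are Borel, and the action preserves Haar measure. By Fubini's theorem they are null in $M$. Every solution under consideration has $R(t_0)$ in one of them, for some $P$ and some $0\le t_0<\tau\le t_1\le T$ in $T\mathbb Q$, because edges between blocks are not singular. There are countably many such choices, and $\Phi_{t_0}$ is a diffeomorphism on $\{\tau>t_0\}$. ∎

### C. Convergence on undirected graphs

Call a network *reversible* if $w_{ij}:=m_ia_{ij}$ is symmetric for some $m_i>0$. Protocol (4) on a connected undirected graph is reversible, with $m_i=|N_i|$. Quotients inherit this property, with $m_A=\sum_{i\in A}m_i$.

In this subsection tuples carry the inner product $\sum_im_i\langle X_i,Y_i\rangle$, with norm $\|\cdot\|$. Then $F=-\operatorname{grad}E$, where
$$E=\sum_{i<j}w_{ij}\varphi(r_{ij}),\qquad\varphi(r)=\int_0^rs\,k(s)\,ds .$$

**Lemma 7.** *Let the network be connected and reversible, and let $\beta\ge3n$. Every equilibrium $\bar R$ that is not a consensus state has a closed neighborhood $U$ such that $\mathcal W=\{R:\Phi_t(R)\in U\text{ for all }t\ge0\}$ is negligible.*

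*Proof.* It suffices to make $\mathcal W$ null. That statement can then be applied to each quotient whose state space contains $\bar R$, and $U$ can be shrunk to miss the others.

*Step 1: a direction of negative curvature.* This step follows the strategy of [5]. If $\rho:=\max_i|R_i-R_1|<1$, then (5) gives
$$\sum_im_i\langle R_1-R_i,F_i\rangle\ge(1-\rho)\sum_{i<j}w_{ij}k(r_{ij})r_{ij}^2 .$$
Hence $\rho\ge1$ at $\bar R$. Since $3(n-1)/\beta<1$, the edges with $r_{ij}<3/\beta$ do not connect the graph. Let $A$ be one of their components.

The Laplace–Beltrami operator applied to $Q\mapsto\varphi(|Q-I|)$ gives
$$2k(r)\Big[\Big(4+\frac{rk'(r)}{k(r)}\Big)\cos^2\frac\theta2-1\Big].$$
This is negative for $r\ge3/\beta$, because $rk'/k<-\beta r$. Rotate all agents of $A$ by a common $g\in SO(3)$. Only the edges leaving $A$ change length. By bi-invariance, the resulting function of $g$ has negative Laplacian at $g=I$.

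Let $P$ be the partition into components of the edges of length zero at $\bar R$. The rotation above stays in $\Sigma_P$, and $E|_{\Sigma_P}$ is smooth near $\bar R$. Its Hessian on $\mathcal T=T_{\bar R}\Sigma_P$ therefore has a negative eigenvalue. Let $\mathcal T_+\ne0$ be the sum of the negative eigenspaces, on which the eigenvalues are at most $-\mu<0$.

*Step 2: a cone estimate.* Take two solutions that stay in $U$, with difference $\Delta$. Let $v$ and $u$ be the orthogonal projections of $\Delta$ onto $\mathcal T$ and $\mathcal T_+$. Let $\Pi$ project onto the block-constant tuples, and put $z=\Delta-\Pi\Delta$. Below, $o(1)$ refers to shrinking $U$.

The vector $\Delta$ is within $o(1)\|\Delta\|$ of $T_{\bar R}M$, and $\Pi\,T_{\bar R}M=\mathcal T$. Thus $\|\Delta-v\|\le\|z\|+o(1)\|\Delta\|$.

Write $F=F^s+F^r$, where $F^s$ collects the $\sigma$-terms inside blocks. By reversibility, $\Pi F^s=0$. The derivative of $\sigma$ is symmetric with eigenvalues $\ell$ and $\ell-\frac12\sqrt\ell$, and the blocks are connected. So
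$$-\langle\Delta,F^s(R)-F^s(R')\rangle\ge\Lambda\|z\|^2,$$
where $\Lambda\to\infty$ as $U$ shrinks. The map $F^r$ is $C^1$ near $\bar R$ and equals $F$ on $\Sigma_P$. Its derivative at $\bar R$, compressed to $\mathcal T$, is therefore minus the Hessian.

For $q=2\|u\|^2-\|\Delta\|^2$ and $U$ small, these facts give
$$\tfrac12\dot q=\langle2u-\Delta,\dot\Delta\rangle\ge\mu\|u\|^2+\Lambda\|z\|^2-C\|z\|\|\Delta\|-o(1)\|\Delta\|^2\ge\tfrac\mu2q .$$
Since $q$ is bounded, $q\le0$ for every pair of points of $\mathcal W$. The projection of $\Delta$ onto the orthogonal complement of $\mathcal T_+$ in $T_{\bar R}M$ then has norm at least $\|\Delta\|/2$. Thus $\mathcal W$ is a Lipschitz image of a subset of a space of dimension less than $3n$, and is null. ∎

**Theorem 8.** *Let $\mathcal G$ be undirected and connected, and let $\beta\ge3n$. Then (4) synchronizes almost all initial attitudes in finite time.*

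*Proof.* Termwise integration shows that $\varphi(r)$ is a polynomial in $\ln r$ with entire coefficients. So $E$ is definable in $\mathbb R_{\rm an,exp}$, and it is $C^1$. By Lemma 1 every solution converges to an equilibrium. If the limit is a consensus state, Lemma 5 gives finite-time synchronization.

Cover the other equilibria by the interiors of countably many neighborhoods from Lemma 7, with corresponding sets $\mathcal W_j$. Every remaining initial condition lies in $\bigcup_{j,m\in\mathbb N}\Phi_m^{-1}(\mathcal W_j)$. This set is null by Lemma 6. ∎

**Remark 2.** No constant $\beta$ serves all graphs, because of the obstruction in [4]. The state of Example 1 has $E=n\varphi(O(1/n))$, which is below $\varphi(\sqrt8)$ for large $n$. From a neighborhood of this state no edge can become a half-turn, so the geodesic polygon remains noncontractible.

### D. Convergence on directed graphs

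A general digraph provides no gradient structure. We show instead that for large $\beta$ the agents form clusters that merge two at a time. The first step is that a rooted cluster holds together.

**Lemma 9.** *Let $A$ be rooted, $\gamma>0$ and $T_\beta=e^{\gamma\beta/4}$. There are $\varepsilon,C>0$ such that the following holds for all large $\beta$. If $d_A(0)\le\varepsilon$ and $e_A\le e^{-\gamma\beta}$ on $[0,t]$, where $t\le T_\beta$, then*
$$|R_i(t)-R_i(0)|\le Cd_A(0)+e^{-\gamma\beta/2}\qquad(i\in A).$$
*If $t=T_\beta$, then also $d_A(t)\le e^{-\gamma\beta/2}$.*

*Proof.* Use Rodrigues coordinates $z=\tan(\theta/2)u$, centered at the initial attitude of one agent of $A$. Geodesics are straight lines in these coordinates. While all $\|z_i\|\le2\varepsilon$, we therefore have
$$\dot z_i=\sum_{j\in A}b_{ij}(t)(z_j-z_i)+O(e^{-\gamma\beta}),$$
with $b_{ij}$ comparable to $a_{ij}k(r_{ij})$. On edges, $b_{ij}\ge\underline b:=e^{-C\varepsilon\beta}$.

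A weight exceeds $\bar b:=\beta^3$ only if $r_{ij}\le e^{-c\beta^{3/2}}$. We may thus truncate the weights at $\bar b$ and absorb the change in the error term.

The transition matrices of the homogeneous linear system are stochastic. Up to time $T_\beta$, the error term consequently contributes $O(e^{-3\gamma\beta/4})$. Each $z_i$ stays that close to the convex hull of the initial values. This keeps $\|z_i\|<2\varepsilon$ and proves the first claim.

For the second we use the usual contraction argument (compare [16]). Over an interval of length $1/\bar b$, add $n\bar bI$ to the system matrix and expand the transition matrix in its Peano–Baker series. Following a path to a root shows that every entry in that root's column is at least
$$\alpha=e^{-n}(\underline b/\bar b)^n/n! .$$
The homogeneous system therefore contracts the diameter by the factor $1-\alpha$ on each such interval. For small $\varepsilon$ and large $\beta$ we have $\alpha\ge e^{-\gamma\beta/8}$. Since $[0,T_\beta]$ contains at least $e^{\gamma\beta/4}$ such intervals, the claim follows. ∎

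**Theorem 10.** *For every rooted network there is an open set $\Omega\subset M$ of full measure with the following property. For each compact $\mathcal K\subset\Omega$ and all sufficiently large constant $\beta$, every solution starting in $\mathcal K$ synchronizes in finite time.*

*Proof.* Call a state *good* if it has a neighborhood in $M$ from which, for all sufficiently large $\beta$, every solution synchronizes in finite time. Let $\Omega$ be the open set of good states. We prove the following by induction on $|P|$:

*If every block of $P$ is rooted, then almost every point of $\Sigma_P$ is good.*

The partition into singletons, together with compactness, then gives the theorem. For $|P|=1$, apply Lemma 9 and then Lemma 5. Now let $|P|\ge2$.

*Step 1: the limiting motion.* For a block $A$, let $A^\circ$ be its set of roots. This set is strongly connected and observes no agent of $A\setminus A^\circ$. Let $p$ be the positive probability left null vector of its Laplacian, and put
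$$v_{AB}=\sum_{i\in A^\circ}p_ia_{iB}.$$
Call $\{A,B\}$ *active* if $v_{AB}+v_{BA}>0$. An active pair exists, since otherwise no edge would leave any $A^\circ$, and each $A^\circ$ would contain a root of $\mathcal G$. The union of an active pair is rooted.

Given an active pair and $S\in\Sigma_P$, move $S_A$ and $S_B$ toward each other along their shortest geodesic at speeds $v_{AB}$ and $v_{BA}$. Keep the other blocks fixed. This path $S(s)$ ends at some time $s_*$ at a point $S^*\in\Sigma_{P'}$, where $P'$ merges $A$ and $B$.

The map $S\mapsto S^*$ is defined almost everywhere and is equivariant under $SO(3)^{P'}$. It therefore sends Haar measure to Haar measure. By induction, almost every $S$ has the following properties:

- the angles between blocks are distinct and lie in $(0,\pi)$;
- no block lies on the shortest geodesic between two others;
- $S^*$ is good for every active pair.

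Fix such an $S$, and let $\{A,B\}$ be the active pair with the smallest angle. This angle decreases at rate $v_{AB}+v_{BA}$. Every other angle decreases at rate at most $\max(v_{AB},v_{BA})$. So $\{A,B\}$ remains strictly the closest active pair.

*Step 2: tracking this motion.* Let $U^*$ be an open neighborhood witnessing that $S^*$ is good, and fix $s_1<s_*$ with $S(s_1)\in U^*$. Choose $\eta,\gamma>0$ so that the $\eta$-ball about $S(s_1)$ lies in $U^*$, and so that the following hold whenever $\|R-S(s)\|_\infty\le\eta$ with $0\le s\le s_1$:

- agents in different blocks have $r_{ij}\ge2\gamma$;
- angles between agents of $A$ and agents of $B$ are at most $\pi-\gamma$;
- distances across any other active pair exceed those across $\{A,B\}$ by at least $\gamma$.

In this tube $e_{A'}\le e^{-\gamma\beta}$ for every block $A'$, once $\beta$ is large. From here on, $o(1)$ refers to $\beta\to\infty$.

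Start within a small distance $\delta$ of $S$. By Lemma 9, up to time $T_\beta$ the state stays within $C\delta+o(1)$ of $S$. By repeated use of that lemma, all block diameters are $O(e^{-\gamma\beta/2})$ from then on, as long as the state stays in the tube.

Let $Y_{A'}$ be the attitude of one root of each block $A'$. Starting at $T_\beta$, introduce the time $s$ by
$$ds=\|\psi(Y_A^\top Y_B)\|\,dt .$$
Let $\xi_{AB}$ be the tangent vector at $Y_A$, of unit angular speed, pointing toward $Y_B$. Every edge leaving a set of roots joins an active pair, and block diameters are $o(1/\beta)$. Hence
$$e_i^{A^\circ}\frac{dt}{ds}=a_{iB}\,\xi_{AB}+o(1)\qquad(i\in A^\circ).$$
The symmetric formula holds on $B^\circ$. For the roots of the other blocks, the left side is $o(1)$.

Apply Lemma 5 to each set of roots. Integrating (7) gives $\int d\,\ell(d)\,dt\le C(1+s)$. The integral of the right side of (8) is therefore $o(1)$. Since $\sum_ip_iR_i=Y_A+o(1)$, we obtain
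$$Y_A(s)=Y_A(0)+\int_0^sv_{AB}\,\xi_{AB}\,ds'+o(1).$$
The symmetric equation holds for $Y_B$, and the other $Y_{A'}$ change by $o(1)$.

Up to $o(1)$, these are the integral equations of $S(s)$, and their vector field is Lipschitz in the tube. Grönwall's inequality gives $\|R-S(s)\|_\infty\le C\delta+o(1)$, uniformly in the initial state. For small $\delta$ and large $\beta$ this is below $\eta$, so the solution does not leave the tube before $s_1$.

For fixed $\beta$, the derivative $ds/dt$ is bounded below in the tube. The solution therefore reaches $s=s_1$, and hence $U^*$, in finite time. Thus $S$ is good. ∎

Lemma 6 now lets us remove all dependence on the graph.

**Theorem 11.** *There is a single piecewise constant function $\beta:[0,\infty)\to[1,\infty)$ with the following property. For every $n\geq2$ and every digraph $\mathcal G$ on $n$ nodes, protocol (4) with parameter $\beta(t)$ synchronizes almost all initial attitudes in finite time if $\mathcal G$ is rooted, and almost none otherwise.*

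*Proof.* For a rooted graph $\mathcal G$, let $Z_{\mathcal G}$ be the Borel set of states that fail to synchronize in finite time for infinitely many constant integers $\beta$. Theorem 10, applied to every quotient, shows that $Z_{\mathcal G}$ is negligible.

We construct times $0=T_0<T_1<\cdots$ and the values $\beta_m$ taken on $[T_{m-1},T_m)$. Suppose the schedule is defined up to $T_{m-1}$, and let $R(0)$ be Haar distributed. Applying Lemma 6 on each earlier interval gives $R(T_{m-1})\notin Z_{\mathcal G}$ almost surely. Hence the probability that a constant integer $\beta$ synchronizes $R(T_{m-1})$ in finite time tends to $1$ as $\beta\to\infty$.

There are finitely many rooted digraphs with at most $m$ nodes. Choose $\beta_m$ so that this probability exceeds $1-1/m$ for all of them. Then choose $T_m\ge T_{m-1}+1$ so that, for all of them, $R(T_m)$ is a consensus state with probability greater than $1-1/m$.

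Consensus states are equilibria for every $\beta$. For a fixed rooted graph, the probability of never synchronizing is thus at most $1/m$ for every $m\ge n$, and so is zero.

If $\mathcal G$ is not rooted, there are two disjoint nonempty sets of agents that no edge leaves. Rotating the initial attitudes of the first set by $g$ rotates its whole motion by $g$ and leaves the motion of the second unchanged. At most one $g$ leads to synchronization, and Fubini's theorem completes the proof. ∎

## V. Conclusion

The conditions of [1] are exactly those under which its signum protocol reaches static consensus in finite time, and they suffice for arbitrary initial attitudes. With relative measurements and identical agents, one bounded protocol achieves almost global finite-time synchronization on precisely the rooted digraphs. By Example 1, "almost global" cannot be replaced by "global".

The schedule in Theorem 11 is not explicit, and the agents must share its time origin. We give no global settling-time estimate for (4). It remains open whether a bounded time-invariant law can be almost globally finite-time convergent without a bound on $n$, or on all rooted digraphs of a given size.
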